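\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the semi-algebraic Zarankiewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Pach, Sheffer, Suk, and Zahl proved that a $K_{k,k}$-free semi-algebraic bipartite graph in $\RR^d$, with parts of sizes $m$ and $n$, has $O((mn)^{d/(d+1)+\eps}+m+n)$ edges, and that no $\eps$ is needed in the plane. Tidor and Yu later removed the $\eps$ in every dimension by multilevel polynomial partitioning. We give a short proof of the bound without $\eps$, allowing the two parts to lie in spaces of different dimensions. Beyond calculus and linear algebra, it uses only the Borsuk--Ulam theorem.

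The main difficulty in the earlier proofs comes from the vertices that lie on the zero set of a partitioning polynomial. We avoid it by adding a small constant to the polynomials that define the graph, after which every vertex can be replaced by a ball.
\end{abstract}

\section{Introduction}

How many edges can a bipartite graph with parts of sizes $m$ and $n$ have if it contains no $K_{k,k}$? This is Zarankiewicz's problem. For fixed $k$, K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST} gave the upper bound $O(mn^{1-1/k}+n)$. Graphs that come from real geometry are often much sparser, the basic example being the point-line incidence graphs of Szemer\'edi and Trotter \cite{SzT}. Fox, Pach, Sheffer, Suk, and Zahl \cite{FPSSZ} showed that for all graphs defined by a bounded number of polynomial inequalities of bounded degree, there is a bound whose exponents depend only on the dimensions.

Let $P\subset\RR^{d_1}$ and $Q\subset\RR^{d_2}$ be finite nonempty sets. A bipartite graph $G=(P,Q,E)$ is \emph{semi-algebraic in} $(\RR^{d_1},\RR^{d_2})$, with \emph{description complexity} at most $t$, if
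\begin{equation}\label{eq:def}
E=\big\{(p,q)\in P\times Q:\ \Phi\big(f_1(p,q)\ge0,\ldots,f_t(p,q)\ge0\big)=1\big\}
\end{equation}
for some Boolean function $\Phi$ and some real polynomials $f_1,\ldots,f_t$ of degree at most $t$. An equation $f=0$ is expressed by the two inequalities $f\ge0$ and $-f\ge0$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{th:main}
Suppose that $G=(P,Q,E)$ is $K_{k,k}$-free and semi-algebraic in $(\RR^{d_1},\RR^{d_2})$, with description complexity at most $t$. Write $m=|P|$ and $n=|Q|$. Then
\begin{align*}
|E|&\le c\left(m^{\frac{d_2(d_1-1)}{d_1d_2-1}}\,n^{\frac{d_1(d_2-1)}{d_1d_2-1}}+m+n\right)&&\text{if } d_1d_2>1,\\
|E|&\le c\,(m+n)&&\text{if } d_1=d_2=1,
\end{align*}
where $c=c(d_1,d_2,t,k)$.
\end{theorem}

For $d_1=d_2=d$ the main term is $(mn)^{d/(d+1)}$, and in the plane it is $(mn)^{2/3}$. Thus Theorem \ref{th:main} contains all three bounds of \cite[Theorem 1.1]{FPSSZ}, without the $\eps$ that appears in the exponents of two of them.

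The proof starts from the observation that, since $G$ is finite, replacing each $f_j$ by $f_j+\delta$ for a small $\delta>0$ does not change the graph. For instance, a line becomes a thin strip that contains the same points of $P$. After this change no $f_j$ vanishes anywhere on $P\times Q$, so the points of $P$ can be thickened to small balls. We then partition the volume of these balls by a polynomial, whose zero set has volume zero and can be ignored. This splits $P$ into blocks of any prescribed size, so that on average few vertices of $Q$ distinguish between the points of a block. Blocks of size $k$ give a weak bound on $|E|$, and the weak bound applied inside larger blocks gives the theorem.

\medskip

\textbf{Previous work.} The proof in \cite{FPSSZ} obtains a weak bound from a packing lemma for set systems of bounded VC-dimension. It amplifies this bound by cuttings in the plane, and otherwise by a double induction that requires polynomial partitions on irreducible varieties, which are constructed using Hilbert polynomials. Keller and Smorodinsky \cite{KS} found a shorter route to the weak bound. The removal of $\eps$ is due to Tidor and Yu \cite{TY}, who treat $d_1=d_2$ and note that their results extend to unequal dimensions. They derive both the weak bound and its amplification from a multilevel partitioning scheme, which rests on Walsh's polynomial method over varieties \cite{Walsh} and on the real B\'ezout inequality of Barone and Basu \cite{BB16}. Recently Le \cite{Le}, extending a method of Lewko \cite{Lewko}, gave an algebraic proof for graphs in the plane that are defined by equations alone.

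So the bound in Theorem \ref{th:main} is known, and our contribution is its proof. It needs no VC-dimension, no cuttings, no partitions on varieties, and no induction on the dimension.

Several of its ingredients are borrowed. Polynomial partitioning is due to Guth and Katz \cite{GK}, who also replace points by balls, but then let the radius tend to zero. It is known that perturbing the points disposes of the zero set whenever the problem permits a perturbation. Agarwal, Matou\v{s}ek, and Sharir \cite{AMS} did this for range searching in which boundary points may be miscounted. Bukh and Vasileuski \cite{BV} did it for the same-type lemma, and we count heavy cells as they do. Closest to our setting, Rubin \cite{Rubin} gave a simpler proof of his regularity lemma for the semi-algebraic relations that are stable under perturbation. The point of the shift by $\delta$ is that \emph{every} finite semi-algebraic graph, even an incidence graph, has a stable description of the same complexity. The greedy choice of blocks follows Chazelle and Welzl \cite{CW} and Matou\v{s}ek \cite{Mat92}, and amplifying a weak bound by a partition goes back to Clarkson et al.\ \cite{CEGSW}.

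A second simplification concerns the number of cells of a partition that a hypersurface can cross. This is usually bounded by quoting Barone and Basu \cite{BB12} or Solymosi and Tao \cite[Theorem A.2]{SoT}. In Lemma \ref{le:levels} we deduce what is needed from the bound on the total number of cells, by cutting along many level sets at once. We do not know a reference for this argument.

\medskip

\textbf{Applications.} The same proof gives the point-variety incidence bound of \cite[Theorem 1.2]{FPSSZ}, again without $\eps$. In this case the $\eps$ was first removed by Walsh \cite{Walsh}.

\begin{theorem}\label{th:inc}
Fix integers $d,u\ge2$ and $k,t\ge1$. Consider $m$ points and $n$ varieties in $\RR^d$, each variety being defined by polynomials of degree at most $t$. If no $u$ of the points lie on $k$ common varieties, then the number of incidences is
\[
O\left(m^{\frac{u(d-1)}{du-1}}\,n^{\frac{d(u-1)}{du-1}}+m+n\right).
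\]
\end{theorem}

We also recover the explicit dependence on $k$ and on the degrees that Tidor and Yu obtained for graphs.

\medskip

\textbf{Organization.} Section \ref{sec:cross} constructs the blocks, and Section \ref{sec:main} uses them to prove Theorem \ref{th:main}. The standard facts on polynomial partitioning that we need are proved in Section \ref{sec:cells}. Section \ref{sec:app} contains the applications, and Section \ref{sec:disc} some closing remarks.

\section{Crossings and polynomial partitioning}\label{sec:cross}

Throughout this section, $G=(P,Q,E)$ is given by \eqref{eq:def}, with $|P|=m$ and $|Q|=n$. A vertex $q\in Q$ \emph{crosses} a set $S\subset P$ if it has both a neighbor and a non-neighbor in $S$. Our main tool is the following statement, in which $G$ need not be $K_{k,k}$-free.

\begin{theorem}\label{th:block}
For every integer $1\le s\le m$, some $s$-element subset of $P$ is crossed by at most $c_1t^2n(s/m)^{1/d_1}$ vertices of $Q$, where $c_1=c_1(d_1)$.
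\end{theorem}

For a nonzero polynomial $g$ on $\RR^d$, let $Z(g)$ be its zero set, which has volume zero. The \emph{cells} of $g$ are the connected components of $\RR^d\setminus Z(g)$. They are open, and their boundaries lie in $Z(g)$. A polynomial \emph{changes sign} in a cell if it takes both a positive and a negative value there. We use the partitioning theorem of Guth and Katz in the following standard form, which is proved in full in Section \ref{sec:cells}.

\begin{theorem}[Polynomial partitioning]\label{th:part}
For every $d\ge1$ there is a constant $C\ge1$ with the following property. Given a bounded open set $U\subset\RR^d$ and a real number $r\ge1$, there is a nonzero polynomial $g$ such that
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item every cell $\Omega$ of $g$ satisfies $\vol(\Omega\cap U)\le\vol(U)/r$;
\item $g$ has at most $Cr$ cells;
\item for every $t\ge1$, a polynomial of degree at most $t$ changes sign in at most $Ctr^{1-1/d}$ cells of $g$.
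\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:block}]
Put $d=d_1$ and $r=m/(2Cs)$, with $C$ as in Theorem \ref{th:part}. We find an $s$-element set that is crossed by at most $2Ct^2nr^{-1/d}$ vertices, which proves the theorem with $c_1=(2C)^{1+1/d}$. If $r<1$, then any $s$-element set will do, so assume that $r\ge1$.

\medskip
\noindent\textbf{Thickening.} Choose $\delta>0$ so small that $f_j(p,q)+\delta<0$ for each of the finitely many triples $(j,p,q)$ with $p\in P$, $q\in Q$, and $f_j(p,q)<0$. Consider the $tn$ polynomials
\[
f_{j,q}(x)=f_j(x,q)+\delta,\qquad 1\le j\le t,\quad q\in Q.
\]
For $p\in P$, the value $f_{j,q}(p)$ is positive if $f_j(p,q)\ge0$, and negative otherwise. In particular, it is never zero. Hence there are pairwise disjoint open balls $B_p$ of equal radius, centered at the points $p\in P$, such that every $f_{j,q}$ has constant sign on every $B_p$. Let $U$ be their union. Define the \emph{weight} of an open set $\Omega$ to be $\vol(\Omega\cap U)$ divided by the volume of one ball.

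\medskip
\noindent\textbf{Choosing a cell.} Apply Theorem \ref{th:part} to $U$ and $r$. Since $Z(g)$ has volume zero, the weights of the cells add up to $m$. Call a cell \emph{heavy} if its weight is at least $s$. By (ii), the other cells have total weight at most $Crs=m/2$. By (i), every cell has weight at most $m/r$, so there are at least $r/2$ heavy cells. By (iii) and averaging, there is a heavy cell $\Omega$ in which at most
\[
\frac{tn\cdot Ctr^{1-1/d}}{r/2}=2Ct^2nr^{-1/d}
\]
of the polynomials $f_{j,q}$ change sign.

Being heavy, $\Omega$ meets at least $s$ balls. Let $S$ consist of the centers of $s$ of them. If $q$ crosses $S$, then by \eqref{eq:def} some $f_{j,q}$ has opposite signs at two points $p,p'\in S$. It then has opposite signs on $B_p$ and $B_{p'}$, both of which meet $\Omega$, so it changes sign in $\Omega$. Thus at most $2Ct^2nr^{-1/d}$ vertices cross $S$.
\end{proof}

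Repeated use of Theorem \ref{th:block} breaks a $K_{k,k}$-free graph into small pieces. We write $E(P',Q')$ for the set of edges between $P'\subset P$ and $Q'\subset Q$.

\begin{corollary}\label{co:split}
Suppose that $G$ is $K_{k,k}$-free. Let $s\ge k$ be an integer and let $r=\lceil m/s\rceil$. Then there are a partition $P=P_1\cup\cdots\cup P_r$ into blocks of size at most $s$, and sets $Q_1,\ldots,Q_r\subset Q$, such that
\[
|E|\le km+\sum_{i=1}^r|E(P_i,Q_i)|\qquad\text{and}\qquad\sum_{i=1}^r|Q_i|\le c_2t^2nr^{1-1/d_1},
\]
where $c_2=c_2(d_1)$.
\end{corollary}

\begin{proof}
The blocks $P_2,\ldots,P_r$ will have exactly $s$ points each, and $P_1$ will hold the rest. Set $Q_1=Q$, and for $i\ge2$ let $Q_i$ be the set of vertices that cross $P_i$. For $i\ge2$, a vertex of $Q\setminus Q_i$ that has a neighbor in $P_i$ is adjacent to all of $P_i$. As $|P_i|\ge k$, there are fewer than $k$ such vertices, and they send at most $k|P_i|$ edges to $P_i$. This gives the first inequality, however the blocks are chosen.

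If $d_1\ge2$, choose $P_r,P_{r-1},\ldots,P_2$ in this order, each time applying Theorem \ref{th:block} to the subgraph induced by $Q$ and the points not yet used. More than $(i-1)s$ points are available when $P_i$ is chosen, so
\[
\sum_{i=1}^r|Q_i|\le n+c_1t^2n\sum_{i=2}^r(i-1)^{-1/d_1}\le n+2c_1t^2nr^{1-1/d_1}.
\]

If $d_1=1$, let the blocks consist of consecutive points on the line. When $q$ crosses $P_i$, some $f_j(\cdot,q)$ is not identically zero and has a root in the closed interval spanned by $P_i$. These intervals are disjoint, so $q$ crosses at most $t^2$ blocks, and $\sum_i|Q_i|\le n+t^2n$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

In this section, implicit constants depend only on $d_1,d_2,t$, and $k$. We apply Corollary \ref{co:split} twice. The first application gives a weak bound.

\begin{lemma}\label{le:weak}
Under the hypotheses of Theorem \ref{th:main},
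\[
|E|=O(m+n^{d_1})\qquad\text{and}\qquad|E|=O(n+m^{d_2}).
\]
\end{lemma}

\begin{proof}
Take $s=k$ in Corollary \ref{co:split}. Since $|E(P_i,Q_i)|\le k|Q_i|$ and $r\le m$, we get $|E|=O(m+nm^{1-1/d_1})$. The first bound follows because $nm^{1-1/d_1}\le\max(m,n^{d_1})$. The second follows by exchanging the roles of $P$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{le:weak} gives $|E|=O(m+n)$ if $d_1=d_2=1$, if $m>n^{d_1}$, or if $n>m^{d_2}$. In the remaining case, the number
\[
\sigma=\left(n^{d_1}/m\right)^{\frac1{d_1d_2-1}}
\]
satisfies $1\le\sigma\le m$. Apply Corollary \ref{co:split} with $s=k\lceil\sigma\rceil$, so that $s\le2k\sigma$ and $r\le2m/\sigma$. The second bound of Lemma \ref{le:weak}, applied to the subgraph induced by $P_i$ and $Q_i$, gives $|E(P_i,Q_i)|=O(|Q_i|+\sigma^{d_2})$. Summing over $i$, we obtain
\[
|E|=O\left(m+n(m/\sigma)^{1-1/d_1}+m\sigma^{d_2-1}\right).
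\]
By the choice of $\sigma$, each of the last two terms equals $m^{\frac{d_2(d_1-1)}{d_1d_2-1}}n^{\frac{d_1(d_2-1)}{d_1d_2-1}}$.
\end{proof}

\section{Counting cells and Theorem \ref{th:part}}\label{sec:cells}

It remains to prove Theorem \ref{th:part}. Nothing in this section depends on the results above.

\subsection{Counting cells}

The first lemma is a form of the classical bound of Milnor, Thom, and Warren \cite{Milnor,Thom,Warren}. The deformation by pure powers in its proof is a standard device of algorithmic real algebraic geometry; see \cite{BPR}.

\begin{lemma}\label{le:cells}
Let $D\ge1$ be an integer. A nonzero polynomial $g$ on $\RR^d$ of degree at most $D$ has at most $(2D+1)^d$ cells.
\end{lemma}

\begin{proof}
Let $\Omega_1,\ldots,\Omega_N$ be distinct cells of $g$. Choose $\eta>0$ so small that
\[
h=g^2-\eta\left(1+x_1^{2D+2}+\cdots+x_d^{2D+2}\right)
\]
is positive somewhere in each $\Omega_j$. The set $\{h\ge0\}$ is compact and misses $Z(g)$, so its intersection with $\Omega_j$ is compact. Hence $h$ attains its maximum over the open set $\Omega_j$ at some point $b_j$. The gradient of $h$ vanishes on $B=\{b_1,\ldots,b_N\}$. That is, on $B$ we have
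\[
x_i^{2D+1}=\frac{1}{(2D+2)\eta}\cdot\frac{\partial(g^2)}{\partial x_i},\qquad 1\le i\le d.
\]
The right-hand side has degree less than $2D+1$. So a monomial in which some exponent exceeds $2D$ agrees on $B$ with a polynomial of smaller total degree. Repeating this reduction, we see that every polynomial agrees on $B$ with a linear combination of the $(2D+1)^d$ monomials whose exponents are all at most $2D$. By interpolation, every real function on $B$ is the restriction of a polynomial. These functions form a space of dimension $N$, so $N\le(2D+1)^d$.
\end{proof}

\begin{lemma}\label{le:levels}
Let $g$ and $D$ be as in Lemma \ref{le:cells}, and let $t\ge1$. A polynomial $f$ of degree at most $t$ changes sign in at most $5^dtD^{d-1}$ cells of $g$.
\end{lemma}

\begin{proof}
Suppose that $f$ changes sign in $N\ge1$ cells; in particular, $f$ is not constant. These cells are connected and finite in number, so there is a $\gamma>0$ such that $f$ takes every value in $(-\gamma,\gamma)$ on each of them. Let $\ell=\lfloor D/t\rfloor$, pick distinct numbers $a_1,\ldots,a_\ell\in(-\gamma,\gamma)$, and set
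\[
\tilde g=g\cdot(f-a_1)\cdots(f-a_\ell).
\]
This is a nonzero polynomial of degree at most $2D$. The numbers $a_i$ cut $\RR$ into $\ell+1$ open intervals. Every cell of $\tilde g$ lies in a single cell of $g$, and is mapped by $f$ into a single one of these intervals. On each of our $N$ cells, $f$ takes values in all $\ell+1$ intervals, so each of them contains at least $\ell+1>D/t$ cells of $\tilde g$. Lemma \ref{le:cells}, applied to $\tilde g$, now gives $ND/t\le(4D+1)^d\le(5D)^d$.
\end{proof}

\subsection{Proof of Theorem \ref{th:part}}

What follows is the argument of Stone and Tukey \cite{StT} and of Guth and Katz \cite{GK}. It uses the one result that we quote without proof (see \cite[Theorem 2.1.1]{Mat03}).

\begin{theorem}[Borsuk--Ulam]
Let $S^N$ be the unit sphere in $\RR^{N+1}$. If $F\colon S^N\to\RR^N$ is continuous and $F(-a)=-F(a)$ for all $a$, then $F$ has a zero.
\end{theorem}

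A polynomial $g$ \emph{bisects} a bounded open set $U$, possibly empty, if $U\cap\{g>0\}$ and $U\cap\{g<0\}$ both have volume $\vol(U)/2$.

\begin{lemma}\label{le:ham}
Any $N\ge1$ bounded open sets $U_1,\ldots,U_N\subset\RR^d$ are simultaneously bisected by a nonzero polynomial of degree at most $dN^{1/d}$.
\end{lemma}

\begin{proof}
There are $(\lfloor N^{1/d}\rfloor+1)^d>N$ monomials whose exponents are all at most $N^{1/d}$. Fix $N+1$ of them, and for $a\in S^N$ let $g_a$ be their linear combination with coefficient vector $a$. Define
\[
F(a)=\left(\int_{U_1}\sgn g_a,\ \ldots,\ \int_{U_N}\sgn g_a\right).
\]
Then $F(-a)=-F(a)$. Since every $Z(g_a)$ has volume zero, $F$ is continuous by dominated convergence. At a zero $a$ of $F$, the polynomial $g_a$ bisects every $U_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:part}]
Let $J=\lceil\log_2r\rceil$. We choose nonzero polynomials $g_0,\ldots,g_{J-1}$ in turn. Suppose that the $2^j$ open subsets of $U$ obtained by prescribing a strict sign for each of $g_0,\ldots,g_{j-1}$ all have volume $2^{-j}\vol(U)$, as is the case for $j=0$. By Lemma \ref{le:ham}, some $g_j$ of degree at most $d\,2^{j/d}$ bisects all of them, and then the same property holds for $j+1$.

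Let $g=g_0\cdots g_{J-1}$, with $g=1$ if $J=0$. Every $g_j$ has a constant nonzero sign on every cell of $g$, and $2^J\ge r$, so (i) holds. Moreover,
\[
\deg g\le d\sum_{j=0}^{J-1}2^{j/d}\le\frac{d\,(2r)^{1/d}}{2^{1/d}-1}.
\]
Let $D$ be the right-hand side rounded up, so that $D=O_d(r^{1/d})$. Then (ii) follows from Lemma \ref{le:cells}, and (iii) from Lemma \ref{le:levels}.
\end{proof}

The proof of Theorem \ref{th:main} is now complete.

\section{Applications}\label{sec:app}

\subsection{Incidences between points and varieties}

\begin{proof}[Proof of Theorem \ref{th:inc}]
By taking a sum of squares, write each variety as the zero set of one polynomial of degree at most $2t$, and represent it by the coefficient vector of that polynomial. The incidence graph is then semi-algebraic with $d_1=d$ and description complexity at most $2t+1$. It is $K_{k',k'}$-free for $k'=\max(u,k)$. So Corollary \ref{co:split} and the first bound of Lemma \ref{le:weak} apply to it.

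If the $i$th variety contains $a_i$ of the points, then $\sum_i\binom{a_i}{u}\le(k-1)\binom mu$ by hypothesis. Since $a_i\le u-1+\binom{a_i}{u}$, there are $O(n+m^u)$ incidences, and the same count applies to every induced subgraph. This is the second bound of Lemma \ref{le:weak} with $u$ in place of $d_2$. The proof of Theorem \ref{th:main} uses $d_2$ only through that bound, so it applies verbatim with $u$ and $k'$ in place of $d_2$ and $k$.
\end{proof}

\subsection{The dependence on $k$ and on the degrees}

Let $T\ge1$ be an upper bound for $\deg f_1+\cdots+\deg f_t$. Theorem \ref{th:block} and Corollary \ref{co:split} hold with $T$ in place of $t^2$, as we see by using the actual degree of each polynomial when counting its sign changes or its roots. This leads to the following bound, which for $d_1=d_2$ and $m=n$ recovers the estimate for graphs of Tidor and Yu \cite{TY}.

\begin{theorem}
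In the setting of Theorem \ref{th:main}, let $d_1d_2>1$, and put $\alpha=\frac{d_2(d_1-1)}{d_1d_2-1}$ and $\beta=\frac{d_1(d_2-1)}{d_1d_2-1}$. Then
\[
|E|=O\left(k^{2-\alpha-\beta}\,T^{\alpha+\beta}m^\alpha n^\beta+km+kn\right),
\]
with an implicit constant that depends only on $d_1$ and $d_2$.
\end{theorem}

\begin{proof}
Put $M=Tm/k$ and $N=Tn/k$, so that the main term is $k^2M^\alpha N^\beta$. We have
\begin{equation}\label{eq:w1}
|E|=O\left(km+k^2N(m/k)^{1-1/d_1}\right),
\end{equation}
by Corollary \ref{co:split} with $s=k$ if $m\ge k$, and by $|E|\le mn$ otherwise. As in Lemma \ref{le:weak}, this implies $|E|=O(km+k^2N^{d_1})$, and by symmetry
\begin{equation}\label{eq:w2}
|E|=O\left(kn+k^2M^{d_2}\right).
\end{equation}
Let $\rho=(M^{d_2}/N)^{d_1/(d_1d_2-1)}$, so that $N\rho^{1-1/d_1}=M^{d_2}\rho^{1-d_2}=M^\alpha N^\beta$. If $\rho\ge m/k$, we are done by \eqref{eq:w1}, and if $\rho\le1$, by \eqref{eq:w2}. Otherwise apply Corollary \ref{co:split} with $s=\lceil m/\rho\rceil$, so that $k\le s\le2m/\rho$ and $r\le2\rho$. Using \eqref{eq:w2} for each pair $(P_i,Q_i)$, we get
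\[
|E|=O\left(km+k^2N\rho^{1-1/d_1}+k^2\rho\,(M/\rho)^{d_2}\right)=O\left(km+k^2M^\alpha N^\beta\right).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

The set $S$ in the proof of Theorem \ref{th:block} need not lie in the cell $\Omega$, and all of $P$ may well lie on $Z(g)$. This does no harm, because the count of edges needs only a subset of $P$ that few vertices cross, and never a region of space that contains it. The number $\delta$ and the radius of the balls depend on the configuration, but they enter none of the estimates.

We have not reproved the auxiliary results of \cite{FPSSZ} that are of independent interest, namely the bound for abstract graphs with a polynomial shatter function and the partitioning theorem on varieties. The argument shows only that Theorem \ref{th:main} does not need them. Nor does it improve the exponents, so it does not address the question, raised in \cite{FPSSZ}, of whether they are optimal in higher dimensions.

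\end{document}
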